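# Log-canonical pairs with $K_X(K_X+\Delta)\le 0$ or $(K_X+\Delta)^2\le 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify two-dimensional log-canonical pairs $(X,\Delta)$ with $\Delta>0$ and $K_X+\Delta$ ample and Cartier of degree $d$ in two ranges: $d\le 2p_a(\Delta)-2$, with $d$ arbitrary, and $d\le 3$. In both ranges we decide exactly which types exist. We apply this to Gorenstein stable surfaces with $K^2\le 3$.

## 1. Introduction

Non-normal stable surfaces are glued from log-canonical pairs, so their study begins with a classification of such pairs. In this paper a *pair* is a two-dimensional log-canonical pair $(X,\Delta)$ with reduced boundary $\Delta>0$ and $K_X+\Delta$ ample and Cartier. Its basic invariants are
$$d=(K_X+\Delta)^2,\qquad p=p_a(\Delta)\ge 2,\qquad h=K_X(K_X+\Delta)=d-2p+2 .$$

Franciosi, Pardini and Rollenske [FPR, Thm. 1.1] classified the pairs with $d=1$. These, and all pairs with $d=2$, satisfy $h\le 0$. We treat this whole range, with no bound on the degree.

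**Theorem 1.1.** *A pair with $h\le0$ belongs to exactly one of the types $(O)$, $\mathbf P(m;m_1,\dots,m_n)$, $\mathbf R_q(r,c;m_1,\dots,m_n)$ of List 2.1. Conversely:*

1. *each of the four types $(O)$ occurs in every even degree $d>0$;*
2. *every symbol $\mathbf P$ or $\mathbf R_q$ whose invariants (2.1) satisfy $d>0\ge h$ is the type of a pair, except for the scrolls $\mathbf R_q(\frac32,c)$ with $d<4(q-1)$, which never occur.*

In degree 3 this leaves only the case $h=1$, where properly elliptic surfaces appear. We settle it as well.

**Theorem 1.2.** *The types of pairs with $d\le 3$ are precisely those in Table 1. There are 3 in degree one, 11 in degree two and 32 in degree three.*

Both ranges end naturally. Statement (2) is false for $h=1$ (Remark 3.4), and surfaces of general type first appear for $d=4$ (Section 5). We do not classify the pairs with $d\ge4$ and $h>0$, and we do not claim that a type is an irreducible family.

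Besides [FPR], the closest results are those of Liu–Rollenske [LR] and Chen [Ch] on pairs with $h^0(K_X+\Delta)\ge d+1$. Our normal form for ruled surfaces adapts the $\sharp$-minimal models of Iitaka, Reid and Dicks for irreducible curves on rational surfaces (see [CC]). Numerical types in that setting are studied in [Mat] and, for genus two pencils, by de Franchis and Kitagawa [CC, Ki]. We claim no novelty for the rational numerical possibilities themselves. The use of points on an anticanonical curve in Section 3 follows Harbourne [Ha].

Smooth polarised surfaces of sectional genus 2 and 3 were studied by adjunction in [BLP, Mae, Se], and those lists overlap with the numerology of Section 4. They do not say when $L-K$ is represented by a nodal curve. Existence is the main issue here: for instance, the elliptic surfaces of [Se] turn out not to occur in degree 3.

**Notation and conventions.** We work over $\mathbb C$. Numerical equivalence is written $\equiv$, and $x_+=\max(x,0)$. A nodal curve is reduced and may be smooth or disconnected. It is *semistable* if every smooth rational component meets the rest in at least two points. Exponents in lists of multiplicities denote repetition.

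## 2. Classification of pairs

Let $\epsilon\colon Y\to X$ be the minimal desingularisation and write $L=\epsilon^*(K_X+\Delta)=K_Y+D$, with $\epsilon_*D=\Delta$. Then $L^2=d$, $LD=2p-2$ and $K_YL=h$. We describe a pair through $(Y,D)$.

**List 2.1.** In the first two cases $\sigma\colon Y\to S$ is the blow-up of $n\ge0$ points, possibly infinitely near, with total exceptional divisors $E_i$. Pull-backs are omitted from the notation.

- $\mathbf P(m;m_1,\dots,m_n)$: $S=\mathbb P^2$ with line class $H$, and $D\equiv mH-\sum m_iE_i$, where $m\ge4$ and $2\le m_i<m/3$. We put $r=m/3$ and $c=q=0$.
- $\mathbf R_q(r,c;m_1,\dots,m_n)$: $S$ is a $\mathbb P^1$-bundle over a curve of genus $q$, with fibre $F$, and $D\equiv cF-rK_S-\sum m_iE_i$. Here $r,c\in\frac12\mathbb Z$, $r\ge\frac32$, $c\ge0$, $2\le m_i\le r$, and $c\in\mathbb Z$ if $r\in\mathbb Z$.
- $(O)$: $K_Y\equiv0$. There are four types: K3, Enriques, abelian and bielliptic.
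- $(O')$: $Y$ is a one-point blow-up of a surface in one of these four classes, and the exceptional curve $E$ has $DE=2$.
- $(Ell)$: $Y$ is minimal properly elliptic and $K_YD=D^2=1$. If $b$ is the genus of the base and $\mu_j$ are the multiplicities of the multiple fibres, then $(b,\chi(\mathcal O_Y);\mu_1,\mu_2,\dots)$ is one of the eight signatures
$$(0,3),\ (1,1),\ (0,2;2),\ (1,0;2),\ (0,1;2,2,2),\ (0,1;3,3),\ (0,1;2,4),\ (0,1;2,3).$$

A *symbol* is an expression $\mathbf P(\dots)$ or $\mathbf R_q(\dots)$ satisfying these numerical conditions, whether or not it comes from a pair. Put $t=r-1$, $l_i=m_i-1$ and $u_i=t-l_i\ge0$. Then $L\equiv cF-tK_S-\sum l_iE_i$, so
$$d=t^2K_S^2+4ct-\sum l_i^2,\qquad h=\sum l_i-tK_S^2-2c, \tag{2.1}$$
$$L+tK_Y=rL-tD\equiv cF+N,\qquad N:=\sum u_iE_i . \tag{2.2}$$

**Table 1.** Pairs of degree at most 3.

| $(d,p,h)$ | $Y$ rational | $Y$ elliptic ruled | $\kappa(Y)\ge0$ |
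|---|---|---|---|
| $(1,3,-3)$ | $\mathbf P(4)$ | | |
| $(1,2,-1)$ | $\mathbf R_0(2,0;2^7)$ | $\mathbf R_1(\frac32,\frac12)$ | |
| $(2,4,-4)$ | $\mathbf R_0(\frac32,0)$ | | |
| $(2,3,-2)$ | $\mathbf R_0(2,0;2^6)$ | $\mathbf R_1(\frac32,1)$ | |
| $(2,2,0)$ | $\mathbf R_0(2,1;2^{10})$, $\mathbf R_0(3,0;3^7,2^2)$ | $\mathbf R_1(2,1;2^2)$, $\mathbf R_1(\frac52,\frac12;2)$ | $(O)$ |
| $(3,5,-5)$ | $\mathbf R_0(\frac32,\frac12)$ | | |
| $(3,4,-3)$ | $\mathbf R_0(2,0;2^5)$ | $\mathbf R_1(\frac32,\frac32)$ | |
| $(3,3,-1)$ | $\mathbf R_0(2,1;2^9)$, $\mathbf R_0(3,0;3^7,2)$ | $\mathbf R_1(2,1;2)$, $\mathbf R_1(\frac52,\frac12)$ | |
| $(3,2,1)$ | $\mathbf P(7;2^{13})$, $\mathbf R_0(2,2;2^{13})$, $\mathbf R_0(3,0;3^6,2^5)$, $\mathbf R_0(3,1;3^9,2)$, $\mathbf R_0(4,0;4^7,3,2^2)$, $\mathbf R_0(4,1;4^9)$, $\mathbf R_0(5,0;5^7,4,3)$ | $\mathbf R_1(2,2;2^5)$, $\mathbf R_1(\frac52,1;2^3)$, $\mathbf R_1(3,1;3,2)$, $\mathbf R_1(\frac72,\frac12;2^2)$, $\mathbf R_1(4,1;4)$, $\mathbf R_1(\frac92,\frac12;3)$ | $(O')$, $(Ell)$ |

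We first record which $(Y,D)$ come from pairs.

**Lemma 2.2.** *A smooth surface $Y$ with a divisor $D$ comes from a pair if and only if $D$ is a nodal curve, $L=K_Y+D$ is nef and big, $LD>0$, and $L$ is positive on all $(-1)$-curves.*

*Proof.* For a pair, $D$ is effective because $\epsilon$ is minimal, and integral because $L$ is Cartier. It is nodal because $(Y,D)$ is log-canonical. The other conditions are clear.

Conversely, $L$ is semiample by log abundance for surfaces [Fu]. It defines a minimal desingularisation $\epsilon\colon Y\to X$ such that $(X,\Delta=\epsilon_*D)$ is log-canonical, $\Delta\neq0$, and $L$ is the pull-back of the ample divisor $K_X+\Delta$. Over a rational singularity, a line bundle of degree 0 on all exceptional curves is trivial [Ar], so $K_X+\Delta$ is Cartier there. The other singularities are simple elliptic or cusps and do not lie on $\Delta$ [KM, §4.1], and these are Gorenstein. ∎

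**Lemma 2.3.** *Assume $\kappa(Y)\ge0$. Then $h\ge0$, and if $h=0$ the pair is of type $(O)$. If $h=1$, then either the pair is of type $(O')$ or $Y$ is minimal properly elliptic.*

*Proof.* Write $K_Y=M+E_1+\dots+E_k$, where $M$ is the pull-back of the canonical class of the minimal model. Each $E_i$ contains a $(-1)$-curve, so $h\ge LM+k$. By the index theorem, $LM>0$ unless $M\equiv0$. This proves everything except in the case $h=LM=1$, $k=0$. There $dK_Y^2\le1$ and $d=2p-1\ge3$, so $K_Y^2=0$ and $\kappa(Y)=1$. ∎

**Proposition 2.4.** *If $Y$ is ruled, then the pair is of type $\mathbf P$ or $\mathbf R_q$ for exactly one symbol.*

*Proof.* **Step 1: existence of the model.** The case $Y=\mathbb P^2$ is clear. Otherwise choose a ruling of $Y$ with $LF>0$ minimal, and put $t=LF/2$.

Since $K_YF=-2$, a reducible fibre contains at least two $(-1)$-curves, counted with multiplicity. One of them has $L$-degree at most $t$. We contract it, note that the image of $L$ is nef, and repeat. We reach a $\mathbb P^1$-bundle $S$ with $L=L_S-\sum l_iE_i$ and $l_i\le t$. Also $l_i\ge1$, because $E_i$ contains a $(-1)$-curve.

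As $(L_S+tK_S)F=0$, we have $L_S\equiv cF-tK_S$. Intersecting with a section gives the integrality conditions on $c$. So if $c\ge0$ the type is $\mathbf R_q$.

If $c<0$, then $-tK_S\equiv L_S-cF$ is ample, so $S$ is $\mathbb F_0$ or $\mathbb F_1$. On $\mathbb F_0$ the other ruling would have degree $2t+c<2t$. Hence $S=\mathbb F_1$. Contracting its negative section $E_0$ gives
$$L\equiv(2t+l_0)H-\sum_{i\ge0}l_iE_i,\qquad 1\le l_0=t+c<t .$$
If $E_i$ corresponds to a proper point of $\mathbb P^2$, then $H-E_i$ is a ruling, and minimality gives $l_i\le l_0$. The same bound follows for infinitely near points because $L$ is nef. Thus $l_i<(2t+l_0)/3$ for all $i$, and the type is $\mathbf P$.

**Step 2: uniqueness.** For any model, (2.2) shows that $t$ is the largest number with $L+tK_Y$ pseudo-effective (intersect with $F$ or $H$). Moreover $cF+N$ is the Zariski decomposition of this class. So the pair determines $t$, $c$ and $N$.

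The numbers $u_i$ do not decrease on passing to infinitely near points. Hence the support of $N$ is the exceptional locus of a morphism $Y\to S'$, composed of exactly the blow-ups with $u_i>0$. This determines those $E_i$ and the numbers $u_i=-NE_i$. The type is $\mathbf P$ if and only if $S'=\mathbb P^2$. Otherwise exactly $8(1-q)-K_{S'}^2$ indices have $u_i=0$. ∎

Together with Proposition 2.4, the next lemma describes all pairs with a given symbol.

**Lemma 2.5.** *Fix a symbol with $d>\max(0,h)$. Let $Y$ be as in List 2.1 and let $D$ be a nodal curve in the prescribed class. Then $(Y,D)$ comes from a pair if and only if $D$ is semistable and $L$ is non-negative on the $\sigma$-exceptional curves. The last condition is automatic if $\sigma$ blows up distinct points of $S$.*

*Proof.* By adjunction, $D$ is semistable exactly when $L$ is non-negative on its components. So the conditions are necessary. If they hold, then $rL\equiv tD+cF+N$ is nef, with $L^2=d>0$ and $LD=d-h>0$. A $(-1)$-curve $E$ with $LE=0$ would satisfy $(cF+N)E=-t<0$. It would then be one of the $E_i$, whereas $LE_i=l_i>0$. Now apply Lemma 2.2. ∎

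**Lemma 2.6.** *A pair of type $\mathbf R_q$ satisfies $d-h\ge4r(q-1)$. For $r=\frac32$ this reads $d\ge4(q-1)$.*

*Proof.* A component $C$ of $D$ satisfies $LC\ge(2q-2)CF$. This follows from adjunction and the Hurwitz formula if $C$ is horizontal, and from nefness otherwise. Sum over the components and use $DF=2r$. If $r=\frac32$, then $n=0$ and $h=2q-2-d$. ∎

## 3. Existence of pairs with $h\le0$

For ruled surfaces we construct the boundary as $D=Z+C$. The curve $Z$ is smooth and passes through all the blown-up points. It is anticanonical if $q=0$ and an étale bisection if $q\ge1$.

**Proposition 3.1.** *Every symbol with $q=0$ and $d>0\ge h$ is the type of a pair.*

*Proof.* Choose $S\in\{\mathbb P^2,\mathbb F_0,\mathbb F_1\}$, according to the symbol, so that $L_S=cF-tK_S$ is integral. Every nef divisor on $S$ is base point free. Blow up distinct points $P_1,\dots,P_n$ of a smooth anticanonical curve, and identify this curve with its strict transform $Z\in|-K_Y|$. Let $l=\max l_i$, with $l=0$ if $n=0$.

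**Step 1: auxiliary divisors.** For integers $0\le x\le l$ put
$$L_x=L_S+xK_S-\sum(l_j-x)_+E_j .$$
Then $L_0=L$, and $L_l=cF-(t-l)K_S$ is base point free. For $x\le y$ we have
$$L_x\sim L_y+(y-x)Z+\sum a_jE_j,\qquad a_j\ge0,\quad a_j=0\text{ if }l_j\ge y. \tag{3.1}$$
Moreover $L_xZ=\varphi(x)$, where
$$\varphi(x)=2c+(t-x)K_S^2-\sum(l_j-x)_+ .$$
The function $\varphi$ is concave on $[0,t]$, with $\varphi(0)=-h\ge0$, $\varphi(t)=2c\ge0$ and $\int_0^t\varphi=d/2>0$. Hence $\varphi>0$ on $(0,t)$.

By (3.1) with $y=l$, every $L_x$ is nef, and $L_x^2\ge(l-x)\varphi(x)$. So $L_x$ is big for $0<x<l$, and $L_0$ is big by assumption. For these values of $x$, Kawamata–Viehweg vanishing gives $H^1(L_x-Z)=0$. Therefore
$$H^0(Y,L_x)\to H^0(Z,L_x|_Z)\quad\text{is surjective.} \tag{3.2}$$

**Step 2: choice of the points.** If $h<0$, take $(P_j)$ general in $Z^n$. If $h=0$, take it general in a component of the locus $\sum l_jP_j\sim L_S|_Z$, so that $L|_Z$ is trivial. A given relation $\sum v_jP_j\sim A$, with $v\ne0$ and $A$ fixed, can then hold only if $h=0$ and $v$ is proportional to $(l_j)$. In particular the points are distinct.

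We claim that $L_{l_i}|_Z\not\cong\mathcal O_Z(P_i)$ whenever $l_i<l$. Otherwise $h=0$, and $v_j=(l_j-l_i)_++\delta_{ij}$ is proportional to $(l_j)$. This forces $l_j>l_i$ for $j\neq i$. Then $\varphi$ is linear with integral slope on $[0,l_i]$, with $\varphi(0)=0$ and $\varphi(l_i)=1$. Hence $l_i=1=v_i$, so $v_j=l_j$ for all $j$. This contradicts $v_j=l_j-1$ for $j\ne i$.

**Step 3: conclusion.** For every $i$, some member of $|L_{l_i}|$ avoids the point $Z\cap E_i$. This is clear if $l_i=l$, and otherwise it follows from (3.2), $\varphi(l_i)>0$ and Step 2. Since $L_{l_i}E_i=0$, this member is disjoint from $E_i$.

Now (3.1) with $(x,y)=(0,l_i)$ shows that $|L|$ has no base point on $E_i\setminus Z$. With $(x,y)=(0,l)$ it shows that there is none outside $Z\cup\bigcup E_j$. By (3.2), a general $C\in|L|$ cuts a reduced, possibly empty, divisor on $Z$. So $C$ is smooth and transverse to $Z$ along $Z$, and it is smooth elsewhere by Bertini. Thus $D=Z+C$ is nodal and $K_Y+D\sim L$ is nef. Lemma 2.5 applies. ∎

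**Proposition 3.2.** *Every symbol with $q\ge1$ and $d>0\ge h$ is the type of a pair, provided that $d\ge4(q-1)$ if $r=\frac32$.*

*Proof.* Put $a=2t$, $\beta=c-2r(q-1)$ and $\gamma=2\beta-\sum l_i$. By (2.1),
$$\gamma=4(t-1)(q-1)-h .$$
For $t=\frac12$ this equals $d-4(q-1)$. So $\gamma$ is a non-negative integer in all cases.

**Step 1: the surface.** Let $\pi\colon Z\to B$ be a connected étale double cover of a curve of genus $q$, with involution $\iota$. Choose points $P_1,\dots,P_n,Q_1,\dots,Q_\gamma\in Z$ with distinct images in $B$, and put $A=\sum l_iP_i+\sum Q_k$. The degree $2\beta$ of $A$ is even if $a$ is even. Since $\operatorname{Pic}^0(Z)$ is divisible, we can write $\mathcal O_Z(A)=\mathcal M^a\otimes\pi^*\mathcal N$.

Let $S=\mathbb P(\pi_*\mathcal M)$ and $\mathcal C=\mathcal O_S(a)\otimes\mathcal N$. The pull-back of $S$ to $Z$ is $\mathbb P(\mathcal M\oplus\iota^*\mathcal M)$, with fibre coordinates $y,x$. The sections of $\mathcal C$ are the expressions
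$$\sum_{j=0}^a f_jx^jy^{a-j},\qquad f_j\in H^0(\mathcal M_j),\quad f_{a-j}=\iota^*f_j,$$
where $\mathcal M_j=\mathcal M^{a-j}\otimes\iota^*\mathcal M^j\otimes\pi^*\mathcal N$ has degree $2\beta$.

The section $x=0$ embeds $Z$ in $S$ as an étale bisection, with $Z\equiv-K_{S/B}$ and $Z^2=0$. From $\mathcal CF=a$ and $\mathcal CZ=2\beta$ we get $\mathcal C\equiv tZ+\beta F$. Hence $Z+\mathcal C\equiv cF-rK_S$. Let $Y$ be the blow-up of $S$ at the $P_i$, and let $\Lambda=|\mathcal C-\sum l_iE_i|$.

**Step 2: a special member.** Let $f_0$ have divisor $A$, and consider the curve $f_0y^a+\iota^*f_0\,x^a=0$. With a suitable local coordinate $z$ on $B$, its equation is $x^a=z^{l_i}$ over $\pi(P_i)$ and $x^a=z$ over $\pi(Q_k)$. Elsewhere it is étale over $B$ and disjoint from $Z$.

Its strict transform $C_0$ lies in $\Lambda$, contains no vertical curve, and is transverse to $Z$. It can be singular only at the points $R_i\in E_i$ given by the direction of the fibre, and only for $l_i\ge2$.

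**Step 3: these $R_i$ are not base points.** Let $l=l_i\ge2$. Then $t\ge2$, so $\gamma\ge4(q-1)=2g(Z)-2$.

Suppose $l<t$. The line bundle $\mathcal M_l\big(-\sum_k(l_k-l)_+P_k\big)$ has degree $\gamma+\sum_k\min(l_k,l)\ge2g(Z)$. So it has a section $f_l$ that does not vanish at $P_i$. Then $f_lx^ly^{a-l}+\iota^*f_l\,x^{a-l}y^l$ defines a member of $\Lambda$. Its leading form at $P_i$ is $x^l$, so it avoids $R_i$.

Suppose $l=t$. We use $f_t(xy)^t$, where $f_t$ is now a section of the line bundle $\mathcal N'=\operatorname{Nm}(\mathcal M)^t\otimes\mathcal N$ of degree $\beta$ on $B$. We need that $\pi(P_i)$ is not a base point of $\mathcal N'$. Note that $2\beta\ge4q-4+\sum l_k$. If $n\ge2$, then $\beta\ge2q$ and $\mathcal N'$ is base point free. If $n=1$, then $\beta\ge2q-1$, and the only bad case is $\mathcal N'\cong K_B(\pi(P_1))$. We avoid it in Step 1 by twisting $\mathcal N$ with the 2-torsion bundle that defines $\pi$.

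**Step 4: conclusion.** The base locus of $\Lambda$ lies in the smooth locus of $C_0$, so a general $C\in\Lambda$ is smooth. Like $C_0$, it is transverse to $Z$ and has no vertical component. Thus $D=Z+C$ is nodal without rational components, and Lemma 2.5 applies. ∎

**Lemma 3.3.** *Each type $(O)$ occurs for every $p\ge2$.*

*Proof.* In the K3, abelian and bielliptic cases, take a surface with an elliptic fibration having a section. Let $D$ be the section plus $p$ smooth fibres in the K3 case, and plus $p-1$ smooth fibres otherwise.

On a general Enriques surface take half-fibres with $F_1F_2=1$. Let $D$ be the sum of $F_1$, of $\lfloor(p-1)/2\rfloor$ general members of $|2F_2|$, and of $F_2$ if $p$ is even.

In each case $D$ is nodal and nef with $D^2=2p-2$, so Lemma 2.2 applies. ∎

*Proof of Theorem 1.1.* The classification follows from Lemma 2.3 and Proposition 2.4. The exceptional scrolls are excluded by Lemma 2.6. All other types exist by Propositions 3.1 and 3.2 and Lemma 3.3. ∎

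**Remark 3.4.** The bound $h\le0$ in Theorem 1.1(2) is optimal. The symbol $\mathbf R_2(2,4;2)$ has $d=7$ and $h=1$, and it violates Lemma 2.6.

## 4. Pairs of degree at most 3

### 4.1. Numerology

A ruled pair with $d\le3$ has $q\le1$. Indeed, intersecting (2.2) with $L$ gives $rd\ge t(d-h)$, so Lemma 2.6 yields $d\ge4t(q-1)$. This suffices for $t\ge1$, and for $t=\frac12$ we already know that $d\ge4(q-1)$.

**Lemma 4.1.** *The symbols with $q\le1$, $1\le d\le3$ and $d-h$ positive and even are those of Table 1.*

*Proof.* The symbols with $t\le1$ are:

- $\mathbf P(4)$, $\mathbf P(5)$, $\mathbf P(6)$, of degrees $1,4,9$;
- $\mathbf R_q(\frac32,c)$, with $d=2-2q+2c$;
- $\mathbf R_q(2,c;2^n)$, with $2c=d+h$ and $n=8(1-q)+4c-d$.

They give the entries of the table with $r\le2$.

For any symbol put $s=n-K_S^2=-K_Y^2$. Intersecting (2.2) with $L$, with $K_Y$ and with itself gives
$$\text{(a) } d+th\ge0,\qquad\text{(b) } st\ge h,\qquad\text{(c) } st^2\ge d+2ht .$$
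Assume $t>1$. Then (a) gives $d+h>0$, so $(d,h)$ is $(2,0)$, $(3,-1)$ or $(3,1)$.

Define the *adjoint* symbol by lowering $r$ and all $m_i$ by 1 and discarding the multiplicities equal to 1. This corresponds to replacing $L$ by $L+K_Y$, so its invariants are
$$d'=d+2h-s,\qquad h'=h-s,\qquad s'=s-\#\{i:m_i=2\}.$$
A symbol is determined by its adjoint and by $s$. By (a), $h'<0$ implies $d'>0$.

If $(d,h)=(2,0)$, then $s\ge1$ by (c). Hence $s=1$ and $(d',h')=(1,-1)$. If $(d,h)=(3,-1)$, then $s\ge0$ by (b). Hence $s=0$ and again $(d',h')=(1,-1)$. Each case gives two symbols.

If $(d,h)=(3,1)$, then $s\ge1$ by (b), and $(d',h')=(5-s,1-s)$, so $s\le4$. For $s=4,3,2$ the adjoint has $(d',h')=(1,-3),(2,-2),(3,-1)$, which gives $1$, $2$ and $4$ symbols. For $s=1$ it has $(d',h')=(4,0)$, and (c) forces $s'=1$ and $t'\ge2$. The second adjoint then has invariants $(3,-1)$, which gives the last 4 symbols. ∎

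**Lemma 4.2.** *If $(d,h)=(3,1)$ and $Y$ is minimal properly elliptic, then the pair is of type $(Ell)$.*

*Proof.* We have $K_YD=D^2=1$. Let $F$ be a general fibre, $\nu=DF$ and $\chi=\chi(\mathcal O_Y)\ge0$. Every $\mu_j$ divides $\nu$, and the canonical bundle formula gives
$$w+\sum\Big(1-\frac1{\mu_j}\Big)=\frac1\nu,\qquad w:=2b-2+\chi .$$

- If $w\ge1$, then $w=\nu=1$ and there is no multiple fibre.
- If $w=0$, there is exactly one multiple fibre, and $\mu_1=\nu=2$.
- If $w=-1$, then either there are three double fibres and $\nu=2$, or there are two multiple fibres and $1/\mu_1+1/\mu_2+1/\nu=1$. The solutions with $\mu_j\mid\nu$ are $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

These are the eight signatures. It remains to exclude $b=\chi=0$.

In that case $p_g(Y)=0$ and $q(Y)=1$. By [Be, Thm. VI.13], such a surface with elliptic fibration over $\mathbb P^1$ is a quotient $(E\times C)/G$. Here $E$ is elliptic, $g(C)\ge2$, and $G$ acts faithfully on $E$ by translations. So $E$ acts on $Y$, and the orbits are the reduced fibres.

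Let $\Gamma$ be the component of $D$ with $K_Y\Gamma=1$. An étale cover of $\Gamma$ dominates $C$, while $2p_a(\Gamma)-2\le L\Gamma\le2$. So $\Gamma$ is smooth of genus 2, and $\Gamma^2=1$. For general $z\in E$, the curves $\Gamma$ and $\Gamma+z$ meet in a single point. The resulting rational map $E\dashrightarrow\Gamma$ must be constant, say with value $P$. Then $\Gamma$ contains the orbit of $P$, a contradiction. ∎

### 4.2. Examples

We now realise every type with $(d,h)=(3,1)$. In the ruled cases we give a curve and the points to be blown up. Its strict transform $D$ is semistable, so Lemma 2.5 applies. Strict transforms keep their names.

**Rational surfaces.**

- $\mathbf P(7;2^{13})$. Take seven general lines. Keep seven nodes joining them in a cycle, and blow up 13 of the other 14.
- $\mathbf R_0(2,2;2^{13})$. On $\mathbb F_0$ take four general curves of bidegree $(1,1)$ and two general fibres. Keep six nodes joining them in a cycle, and blow up 13 of the other 14.
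- $\mathbf R_0(3,0;3^6,2^5)$. Take three general anticanonical curves on a smooth del Pezzo surface of degree 2, and blow up five of the six nodes.

For the other four types let $W$ be a smooth del Pezzo surface of degree 1, viewed as $\mathbb F_1$ blown up in seven points, with conic bundle $|F|$. The system $|-2K_W|$ exhibits $W$ as a double cover of a quadric cone in $\mathbb P^3$. The cover is branched at the vertex and along a smooth canonical curve $\Theta$ of genus 4, which we identify with its preimage. No member of $|-2K_W|$ contains a conic, since both have anticanonical degree 2 and their classes differ.

For general $P\in\Theta$, let $C_P\in|-K_W|$ be the smooth elliptic curve through $P$. Let $\mathcal B_P\subset|-2K_W|$ be the pencil of curves singular at $P$; it is cut out by the planes tangent to $\Theta$ at $P$. Its general member is irreducible with a node at $P$ and no other singularity. All points blown up below lie on smooth conics, so they give distinct points of $\mathbb F_1$.

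- $\mathbf R_0(4,0;4^7,3,2^2)$. Take $B+C_P+C$, with $B\in\mathcal B_P$ and $C\in|-K_W|$ general. Blow up $P$ and the two points of $B\cap C$. The three components become smooth elliptic, and the only remaining intersection is $C_PC=1$.

- $\mathbf R_0(5,0;5^7,4,3)$. For general $P,Q\in\Theta$, let $B\in\mathcal B_P$ pass through $Q$ and let $B'\in\mathcal B_Q$ pass through $P$. Take $B+B'+C_P$ and blow up $P$ and $Q$. The components become smooth elliptic, and the only remaining intersection is $B'C_P=1$.

- $\mathbf R_0(3,1;3^9,2)$. Let $F$ be the conic through $P$, and let $Q\in F$ be general. The curves $B\in\mathcal B_P$ and $C\in|-K_W|$ through $Q$ are general in their pencils. They meet again at the conjugate $Q'$ of $Q$ under the covering involution. Since the invariant classes are the multiples of $K_W$, the conic $F$ is not invariant, so $Q'\notin F$. Take $F+B+C$ and blow up $P,Q,Q'$. Then $B$ and $C$ become disjoint elliptic curves, with $FB=FC=1$.

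- $\mathbf R_0(4,1;4^9)$. A general conic $F$ meets $\Theta$ in six distinct points $P_1,\dots,P_6$, each general on $\Theta$. If $\mathcal B_{P_1}$ met $\mathcal B_{P_j}$ for $j=2,3,4$, it would cut on $F$ the three divisors $2P_1+2P_j$, which do not lie in a pencil. So there are $P,Q\in F\cap\Theta$ with $\mathcal B_P\cap\mathcal B_Q=\emptyset$. Let $B\in\mathcal B_P$ pass through $Q$ and let $B'\in\mathcal B_Q$ pass through $P$. Take $F+B+B'$ and blow up $P$ and $Q$.

  The curve $B$ is smooth at $Q$, so it is not $2C_P$. Hence its plane misses the vertex, and it cuts on $\Theta$ a divisor $2P+Q+A$ with $Q\notin A$. The strict transform of $B$ is the double cover of a smooth conic branched on $Q+A$. It is irreducible of arithmetic genus 1, and it is nodal unless $A=3x$.

  Suppose that $A=3x$ for general $F$. Differentiating the relation $2P+Q+3x\sim K_\Theta$ in the Jacobian shows that the distinct points among $P,Q,x$ are linearly dependent in $\mathbb P^3$. They are then three collinear points, so they lie on a ruling and the plane contains the vertex, a contradiction. The same argument applies to $B'$. Finally $BB'=0$ and $FB=FB'=1$ on $Y$.

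**Elliptic ruled surfaces.** For $\mathbf R_1(\frac52,1;2^3)$ take five constant sections and one fibre of $E\times\mathbb P^1\to E$, and blow up three nodes.

For the other types let $S=S^2E$, ruled by the sum map. The sections $C_x=\{\{x,y\}:y\in E\}$ have a class $\xi$ with $\xi^2=\xi F=1$, and $-K_S\equiv2\xi-F$. The map $\{x,y\}\mapsto\pm(x-y)$ is an elliptic fibration. It has three double fibres $2T_1,2T_2,2T_3$, with $T_i\equiv-K_S$ smooth, and all other fibres are smooth.

- $\mathbf R_1(2,2;2^5)$. Take four distinct curves $C_x$ and blow up five of the six nodes.
- $\mathbf R_1(3,1;3,2)$. Take $C_x+C_y+T_1+T_2$ with $\{x,y\}\in T_1$. Blow up this point and $C_x\cap T_2$.
- $\mathbf R_1(\frac72,\frac12;2^2)$. Take $C_x+T_1+T_2+T_3$ and blow up two nodes.

Now let $E=\mathbb C/\mathbb Z[\zeta]$ with $\zeta=e^{\pi i/3}$, and let $\Gamma\subset S$ be the image of $x\mapsto\{x,\zeta x\}$. This map is an immersion, since $1+\zeta$ is an isogeny of degree 3. It identifies only the two non-zero fixed points $\pm x_0$ of $\zeta^2$, which have order 3. From $\Gamma F=3$ and $\Gamma\xi=2$ we get $\Gamma\equiv\xi-K_S$ and $p_a(\Gamma)=2$. So $P=\{x_0,-x_0\}$ is a node of $\Gamma$. The elliptic fibre $G$ through $P$ is smooth, and $\Gamma G=\Gamma C_{x_0}=GC_{x_0}=2$.

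- $\mathbf R_1(\frac92,\frac12;3)$. Take $\Gamma+G+T_1$ and blow up $P$. Only the intersection $\Gamma T_1=1$ remains.
- $\mathbf R_1(4,1;4)$. Take $\Gamma+G+C_{x_0}$ and blow up $P$. Only the intersection $GC_{x_0}=1$ remains.

**The types $(O')$.** Blow up one node of the curves of Lemma 3.3 with $p=3$. The strict transform $D$ is semistable and $LE=1$, so $L\equiv D+E$ is nef. Since $L^2=3$, Lemma 2.2 applies.

**The types $(Ell)$.** Here $K_Y$ is nef, so it suffices to find a semistable curve $D$ with $K_YD=D^2=1$.

*The seven signatures with $\chi>0$.* Let $\nu$ be the least common multiple of the $\mu_j$, and let $T$ be a cyclic subgroup of order $\nu$ of an elliptic curve $E$. In each case there are elements $\tau_j\in T$ of order $\mu_j$ whose sum $\tau$ generates $T$. Write $\rho_a(z)=a-z$, and let $G=T\rtimes\langle\rho_0\rangle$.

By the Riemann existence theorem there is a connected $G$-cover $C\to B$, with $g(B)=b$, whose local monodromies are the translations $\tau_j$, the reflection $\rho_0$ once, and the reflection $\rho_\tau$ taken $2\chi-1$ times. Let $Y$ be the minimal resolution of $(C\times E)/G$. The fibration $Y\to B$ has $2\chi$ fibres of type $I_0^*$ and multiple fibres of multiplicities $\mu_j$ with smooth reduction. So $Y$ has the required signature, and $K_Y\equiv F/\nu$.

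Let $\Gamma$ be the strict transform of $(C\times T)/G$. It is smooth and irreducible with $\Gamma F=\nu$, so $K_Y\Gamma=1$. Each fixed point in $T$ of each of the $2\chi$ reflections gives an $A_1$-point on $(C\times T)/G$, and contributes $-\frac12$ to $\Gamma^2$. There are six such points for the signature $(0,3)$ and two in all other cases. Accordingly $\Gamma$ is a rational $(-3)$-curve or an elliptic curve with $\Gamma^2=-1$.

- For $(0,3)$, add two smooth fibres to $\Gamma$.
- For $(0,1;2,3)$, add the double component $A$ of the $I_0^*$-fibre belonging to $\rho_0$. We have $6=\Gamma F=2\Gamma A+2$, and the two free orbits of $\rho_0$ on $T$ give two distinct points of $\Gamma\cap A$. So the intersection is transverse.
- In the other five cases, add the reduction of a fibre of multiplicity $\nu$ (a smooth fibre if $\nu=1$). It meets $\Gamma$ transversally in one point.

*The signature $(1,0;2)$.* Let $B'$ be an elliptic curve with $j(B')\ne0$, let $\rho$ be a translation of order 3, and put $\omega=e^{2\pi i/3}$. Choose a function $f$ with simple poles along one $\rho$-orbit and no others, such that $f\circ\rho=\omega f$. Its zeros are simple. It has no point of total ramification: otherwise it would have three, and $B'$ would be a cyclic triple cover of $\mathbb P^1$. Rescale $f$ so that $-1$ is a branch value.

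The double cover $C'\to B'$ given by $y^2=f^3+1$ is then branched at the three poles and at the three simple zeros of $f^3+1$. Let $\theta$ be its involution, and lift $\rho$ to $C'$ so that it fixes $y$. Let $E$ be the elliptic curve $y^2=x^3+1$, on which $\omega$ acts by $x\mapsto\omega x$. The map $\psi=(f,y)\colon C'\to E$ has degree 3 and satisfies $\psi\rho=\omega\psi$ and $\psi\theta=-\psi$. Hence
$$(v,z)\mapsto(\rho v,\omega z),\qquad\iota(v,z)=(\theta v,z+\psi(v))$$
are commuting automorphisms of $C'\times E$, of orders 3 and 2.

The quotient $J$ by the first is an elliptic bundle over the genus 2 curve $C=C'/\rho$. The involution $\iota$ preserves two fibres of $J$. It fixes one pointwise and translates the other by a point of order 2. So $Y=J/\iota$ is smooth and elliptic over $B'/\rho$, with one double fibre and all reduced fibres smooth. Its signature is $(1,0;2)$.

The zero section $\Sigma\subset J$ has $\Sigma^2=0$ and $\Sigma\cdot\iota\Sigma=1$. Its image $D$ therefore has $D^2=1$ and $K_YD=\frac12DF=1$. As $p_a(D)=2=g(C)$, the curve $D$ is smooth.

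*Proof of Theorem 1.2.* By Lemma 2.3, Proposition 2.4 and Lemmas 4.1 and 4.2, every pair with $d\le3$ appears in Table 1. The entries with $h\le0$ occur by Theorem 1.1, and the others by the examples above. ∎

**Remark 4.3.** For $d=1$ we recover [FPR, Thm. 1.1]. The type $\mathbf P(4)$ is their $(P)$. For $\mathbf R_0(2,0;2^7)$ we have $L=-K_Y$, which is $(dP)$. For $\mathbf R_1(\frac32,\frac12)$ we have $(Y,L)=(\mathbb P(\mathcal E),\mathcal O(1))$ with $\deg\mathcal E=1$. Either $\mathcal E$ is indecomposable, which is $(E_+)$, or it has a summand of degree 0. That summand is trivial because $L$ comes from $X$, which is $(E_-)$.

**Remark 4.4.** In degree 1 the surface $X$ is always Gorenstein [FPR]. This fails in degree 2. On $\mathbb F_0$ take four constant sections and five fibres. Keep eight nodes forming an octagon and two nodes on the remaining fibre, and blow up the other ten. The pair has type $\mathbf R_0(2,1;2^{10})$. Two of the sections become $(-3)$-curves, and they are contracted to quotient singularities of $X$.

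## 5. Applications to stable surfaces

The normalisation of a connected non-normal Gorenstein stable surface $V$, together with the conductor, is a disjoint union of pairs whose degrees add up to $K_V^2$. Conversely, a pair with smooth irreducible boundary, together with a non-trivial involution of the boundary, glues to a Gorenstein stable surface ([Ko, Thm. 5.13], [FPR, Thm. 3.2]).

**Corollary 5.1.** *Let $V$ be a non-normal Gorenstein stable surface.*

1. *If $K_V^2\le3$, or if $K_V^2=4$ and $V$ is reducible, then every component of the normalisation appears in Table 1. In particular, none is of general type.*
2. *The types that occur as normalisations of irreducible $V$ with $K_V^2=2$ are exactly the eleven types of degree 2.*

*Proof.* Part (1) follows from Theorem 1.2. For (2) we must glue one pair of each type.

For the ruled types with $p=2$, the curves $Z$ and $C$ of Section 3 are disjoint. So $\Delta$ is smooth of genus 2, and we use its hyperelliptic involution. The same works for a smooth genus 2 curve on a K3, Enriques or abelian surface.

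In the bielliptic case, take a quotient $(E_1\times E_2)/(\mathbb Z/2)$ in Lemma 3.3 for which the section is isomorphic to the fibre. Exchange the two curves by an isomorphism that respects their common point. This involution exchanges the two preimages of the node, so the glued surface is Gorenstein by [FPR, Thm. 3.2].

For $\mathbf R_0(\frac32,0)$ and $\mathbf R_0(2,0;2^6)$, take a double plane branched along a smooth conic or quartic. Let $\Delta$ be the preimage of a general cubic or conic, respectively. For $\mathbf R_1(\frac32,1)$ take $Y=\mathbb P(\mathcal O_E\oplus\mathcal M)$ with $\deg\mathcal M=2$, and let $D$ be the negative section plus a general member of $|\mathcal O_Y(2)|$. In these three cases $\Delta$ is a smooth double cover, and we use the covering involution. ∎

The last statement of (1) is sharp. Let $X$ be a general surface of degree 10 in $\mathbb P(1,1,2,5)$, so that $K_X^2=1$, and let $\Delta\in|K_X|$ be smooth. Gluing by the hyperelliptic involution of $\Delta$ gives an irreducible $V$ with $K_V^2=4$ whose normalisation is of general type.
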